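\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Q{{\mathbb Q}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\hm{\widehat\mu}
\def\eps{\varepsilon}

\begin{document}

\centerline{\large\bf Exact large deviations for branching Brownian motion}
\medskip
\centerline{\large\bf with selection or coalescence}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.} We determine how weak saturation changes the probability that a branching Brownian front moves faster than its usual speed. For the $N$-BBM we prove the conjecture of Derrida and Shi~\cite{DS} on the correction to the rate function, and we find the logarithmic factor and the constant. We obtain equally precise results for the noisy F-KPP equation, where the correction has a phase transition, and we identify the exponent for the $L$-BBM. The method is a decomposition of the level sets over the branching points of the tree.\par}

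\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Branching Brownian motion (BBM) on the line is generated by one ancestor placed at the origin. Particles move as independent standard Brownian motions, and each is replaced at rate $1$ by two copies of itself. The rightmost position $X_{\max}(t)$ grows like $\sqrt2\,t$ (McKean~\cite{McK}, Bramson~\cite{Br}). Faster motion is exponentially unlikely (Chauvin and Rouault~\cite{CR}): for $x>\sqrt2$,
\begin{equation}\label{psi}
-\lim_{t\to\infty}\frac1t\log\P(X_{\max}(t)\ge xt)=\psi(x):=\frac{x^2}2-1 .
\end{equation}

We consider three standard ways of limiting the population.
\begin{itemize}
\item In the \emph{$N$-BBM}, a branching that brings the number of particles to $N+1$ causes the removal of the leftmost one.
\item In the \emph{coalescing BBM}, two particles $u,u'$ merge at rate $\eps$ per unit of their intersection local time $\ell^{u,u'}_t:=\int^t\delta_0(X_u(r)-X_{u'}(r))\dd r$.
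\item In the \emph{$L$-BBM}, a particle is removed once it is more than $L$ behind the rightmost one.
\end{itemize}
Let $\psi_N(x)$, $\psi^{\rm c}_\eps(x)$ and $\psi^{\rm d}_L(x)$ be the limits \eqref{psi} for these three systems. Their existence, for the parameters we consider, is part of the proofs. The second system is dual to the noisy F-KPP equation
$$
\partial_tu=\tfrac12\partial_y^2u+u(1-u)+\sqrt{\eps u(1-u)}\;\dot{\mathcal W},\qquad u(0,y)={\bf 1}_{\{y\le0\}},
$$
where $\dot{\mathcal W}$ is space-time white noise (Shiga~\cite{Sh}). In particular,
$$
\psi^{\rm c}_\eps(x)=-\lim_{t\to\infty}\frac1t\log\E\,u(t,xt).
$$

Saturation lowers the typical speed by an amount that vanishes only logarithmically in $N$ or $\eps$, and like $L^{-2}$. This was predicted in \cite{BD,BDMM} and established in \cite{BG,Ma,MMQ,Pa}. Derrida and Shi~\cite{DS} argued that the effect on large deviations is instead a power law, with an exponent that depends on the speed. They proved upper bounds for the $N$-BBM, the $L$-BBM and a lattice version of the coalescing system. A\"{\i}d\'ekon, Hu and Shi~\cite{AHS} then obtained the large deviations of the level sets of BBM, which give
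$$
\psi_N(x)-\psi(x)\le N^{-\psi(x)+o(1)}\qquad\hbox{for all }x>\sqrt2 .
$$
The conjecture in \cite{DS}, recalled in \cite{AHS}, is that this is an equality. To our knowledge, no matching lower bound has been published for any of the three models.

Our constants involve a single characteristic of BBM. For $0<\theta<\sqrt2$, let $W_\theta$ be the limit of the martingale $W_\theta(t):=\sum_u\ee^{\theta X_u(t)-(1+\theta^2/2)t}$. It is positive and has mean $1$. For $x>\sqrt2$, put
\begin{equation}\label{defE}
\kappa:=\frac{x^2}2,\qquad\beta:=\kappa-1,\qquad
\cE:=\E\big[(W+W')^\kappa-W^\kappa-(W')^\kappa\big],
\end{equation}
where $W,W'$ are independent copies of $W_{2/x}$. We shall see that $0<\cE<\infty$.

\begin{theorem}\label{t:N}
Let $x>\sqrt2$. As $N\to\infty$,
$$
\psi_N(x)-\psi(x)\sim\frac{\cE}{\sqrt\kappa}\Big(\frac{\beta^{3/2}}{2\kappa N\sqrt{\pi\log N}}\Big)^{\!\beta}.
$$
\end{theorem}

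Since $\beta=\psi(x)$, this proves the conjecture. At $x=2$ we have $\cE=2$, and the correction is equivalent to $1/(N\sqrt{8\pi\log N})$.

\begin{theorem}\label{t:C}
As $\eps\to0$,
$$
\psi^{\rm c}_\eps(x)-\psi(x)\sim
\begin{cases}
\dfrac{\sqrt\kappa\;\Gamma(-\kappa)\,\cE^2}{\beta}\Big(\dfrac{\eps\sqrt\beta}{\sqrt{8\pi\kappa\log(1/\eps)}}\Big)^{\!\beta},&\sqrt2<x<2,\\[4mm]
\eps\sqrt{\tfrac2\pi\log(1/\eps)},&x=2,\\[2mm]
\eps/\sqrt{x^2-4},&x>2 .
\end{cases}
$$
\end{theorem}

Thus first-order perturbation theory in the noise is correct exactly when $x>2$. The exponent $\min\{\beta,1\}$ is the one that \cite{DS} obtain, as a bound, in the Gaussian limit of their lattice model. We do not treat the lattice model itself.

\begin{theorem}\label{t:L}
Let $x>\sqrt2$. As $L\to\infty$, $\psi^{\rm d}_L(x)-\psi(x)=\ee^{-(\alpha+o(1))L}$, where
$$
\alpha:=\begin{cases}2(x-\sqrt2),&x\le3/\sqrt2,\\ \frac12\big(x+\sqrt{x^2-4}\,\big),&x>3/\sqrt2 .\end{cases}
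$$
\end{theorem}

This shows that the bound of \cite{DS} for the $L$-BBM is sharp, including its phase transition. We do not obtain the prefactor for this model.

The picture behind the proofs is due to Derrida and Shi: the deviation is carried by one fast particle, which is removed when it slows down and is overtaken by its relatives. We show that the correction is equivalent to the rate at which this happens, and we compute that rate by a telescoping sum over the branching points. The idea of this sum comes from Goldie's implicit renewal theory~\cite{Go} and its version on trees~\cite{JO}, where expressions such as \eqref{defE} describe the tail of $W$. That tail also governs the precise deviations of level sets of BBM without selection, obtained by Chen and Ma~\cite{CM}. We do not use their theorem.

Section~\ref{s:spine} reduces the three theorems to estimates on a survival probability. Section~\ref{s:level} concerns BBM without saturation. Theorem~\ref{t:N} is proved in Section~\ref{s:N}. The same argument is applied to the noisy F-KPP equation in Section~\ref{s:C}, and Section~\ref{s:L} deals with the $L$-BBM.

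\section{The survival probability of the spine}\label{s:spine}

Each model is realised inside a BBM. A removed particle keeps moving and branching. It and its descendants are called \emph{ghosts}, and the other particles are \emph{living}. In the coalescing model, each of two living particles is removed by the other at rate $\eps/2$ per unit of local time. We write $\hm_t$ and $\mu_t$ for the point measures of all particles and of the living ones, and $(\F_t)$ for the filtration. Put $e_\theta(y):=\ee^{\theta y}$ and $v(\theta):=\frac\theta2+\frac1\theta$, so that $\E\,\hm_t(e_\theta)=\ee^{\theta v(\theta)t}$.

All three models are indexed by one large parameter, by setting $N:=2/\eps$ or $N:=\ee^L$. Fix $x>\sqrt2$, and let $\lambda$ satisfy $|\lambda-x|\le(\log N)^{-3}$. From now on,
$$
w:=\frac2\lambda,\quad v:=v(\lambda)=v(w),\quad\kappa:=\frac\lambda w,\quad\beta:=\kappa-1,\quad t_*:=\frac\kappa\beta\log N,\quad T:=(\log N)^2 .
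$$
Note that $w<\sqrt2<v<\lambda$. All estimates are uniform in $\lambda$. In limits as $N\to\infty$, the parameters are evaluated at $\lambda=x$, in agreement with \eqref{defE}. Constants $c,C>0$ may change from line to line and do not depend on $N$, $\lambda$ or time.

Write $\nu\preceq\nu'$ if $\nu[y,\infty)\le\nu'[y,\infty)$ for all $y$. We use the following coupling (Maillard~\cite{Ma}, Section~2).

\begin{lemma}\label{l:coupling}
Let $(\nu_t)$ be a BBM from which particles are removed according to an adapted rule, and let $(\mu_t)$ be an $N$-BBM.

{\rm(i)} If $\nu_0\preceq\mu_0$ and the rule never leaves more than $N$ particles, there is a coupling with $\nu_t\preceq\mu_t$ for all $t$.

{\rm(ii)} If $\mu_0\preceq\nu_0$ and the rule removes a particle only when $N$ others lie at or to the right of it, there is a coupling with $\mu_t\preceq\nu_t$ for all $t$.
\end{lemma}

Let a superscript indicate the initial configuration. [An $N$-BBM started with too many particles keeps the $N$ rightmost.] For the $N$-BBM and the coalescing BBM, each of the inequalities
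\begin{equation}\label{mono}
\mu^\nu_t\preceq\mu_t^{\nu+\nu'},\qquad\mu_t^{\nu+\nu'}\preceq\mu^\nu_t+\hm^{\nu'}_t
\end{equation}
holds in a suitable coupling. For the $N$-BBM this follows from Lemma~\ref{l:coupling}. For the coalescing BBM, always remove the descendant of $\nu'$ when the two groups merge.

Let $\Q$ be the spine measure with parameter $\lambda$ (see \cite{CR}). Under $\Q$, a distinguished particle $\xi$ moves as a Brownian motion with drift $\lambda$, and gives birth at rate $2$ to ordinary BBMs. The removal rule is unchanged. Let $\A_t$ be the event that the spine is living at time $t$. The many-to-one formula gives
$$
S(t):=\Q(\A_t)=\ee^{-\lambda vt}\,\E\,\mu_t(e_\lambda),
$$
and
\begin{equation}\label{K}
K(t):=S(t)-S(t+1)=\E\sum_{(r,y)}\ee^{\lambda y-\lambda vr},
\end{equation}
where the sum is over the times $r\in(t,t+1]$ and positions $y$ of removals. We put $S(t):=1$ for $t<0$.

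For $s\le t$ and $\theta\in\{w,\lambda\}$, let $R_\theta(s,t)$ be the sum of $\ee^{\theta(X_u(t)-\xi_t)}$ over the particles, living or not, whose line left the spine before time $s$. Fix a small $\gamma\in(0,1)$. By Jensen's inequality, the contribution of a birth at time $r$ has conditional $\gamma$-th moment at most
$$
\exp\{[\gamma\theta(v-\lambda)+\gamma^2\theta^2/2](t-r)\}\le\ee^{-c(t-r)} .
$$
Since $z\mapsto z^\gamma$ is subadditive and $\A_s\subset\A_{r-}$, the compensation formula yields
\begin{equation}\label{old}
\E_\Q[R_\theta(s,t)^\gamma;\,\A_s]\le2\int_0^s\ee^{-c(t-r)}S(r)\dd r .
\end{equation}

\begin{proposition}\label{p:red}
Assume that for some $\rho\in[N^{-C},N^{-c}]$ and all $t\ge0$,
\begin{equation}\label{H}
K(t)\le\rho\,S(t-T)+C\int_T^\infty\ee^{-cs}S(t-s)\dd s .
\end{equation}
Then the following hold for all large $N$.

{\rm(i)} Uniformly in $s,t\ge0$, $S(t-s)\le\ee^{3\rho(s+2)}S(t)$ and $K(t)\le(1+o(1))\rho S(t)$. Moreover,
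\begin{equation}\label{old2}
\E_\Q[R_\theta(s,t)^\gamma\,|\,\A_s]\le C\ee^{-c(t-s)},\qquad s\le t.
\end{equation}

{\rm(ii)} The limit $\Delta(\lambda):=-\lim_{t\to\infty}\frac1t\log S(t)$ exists. The rate function of the model at $x$ exists, and exceeds $\psi(x)$ by an amount between $\Delta(x)$ and $\sup_\lambda\Delta(\lambda)$.
\end{proposition}

\noindent{\it Proof.} (i) Let $t$ be an integer, and suppose that $K(j)\le2\rho S(j)$ for all integers $0\le j<t$. Then $S(t-s)\le\ee^{3\rho(s+1)}S(t)$ for all $s\ge0$. Since $\rho T\to0$ and $\ee^{-cT/2}=o(\rho)$, \eqref{H} gives $K(t)\le(1+o(1))\rho S(t)$, which closes the induction. The bounds for real $t$ follow by monotonicity of $S$ and \eqref{H}. Inserting them in \eqref{old} gives \eqref{old2}.

(ii) For the $L$-BBM, let $\mathcal R_t$ be the event that exactly one particle is living at time $t$. For the other two models, let $\mathcal R_t$ be the whole space. Let $X(t)$ be the rightmost living position, and $p_t(y):=\P(X(t)\ge y,\,\mathcal R_t)$. By the Markov property and \eqref{mono},
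$$
p_{t+s}(y+z)\ge p_t(y)\,p_s(z).
$$
Hence $\varphi(y):=-\lim\frac1t\log p_t(yt)$ exists, is finite and convex, and satisfies $p_t(yt)\le\ee^{-t\varphi(y)}$. Also $\varphi\ge\psi$ on $(0,\infty)$. Laplace's method shows that $\E[\ee^{\lambda X(t)};\mathcal R_t]$ has exponential growth rate $\varphi^*(\lambda):=\sup_y\{\lambda y-\varphi(y)\}$.

This expectation is at most $\ee^{\lambda vt}S(t)$. For the converse, \eqref{old2} provides a constant $C_0$ with
\begin{equation}\label{tight}
\Q(\A_t,\;R_\lambda(t,t)\le C_0)\ge\tfrac12S(t).
\end{equation}
In the first two models, it follows that
$$
\E\,\ee^{\lambda X(t)}\ge\ee^{\lambda vt}\,\E_\Q\Big[\frac{{\bf 1}_{\A_t}}{1+R_\lambda(t,t)}\Big]\ge c\,\ee^{\lambda vt}S(t).
$$
In the $L$-BBM, work on the event in \eqref{tight}. With conditional probability at least $\frac12$, the descendants of the other particles stay below $\xi_t+C_1$ during $[t,t+1]$, for a suitable constant $C_1$. Independently, with a probability $c_L>0$, the spine has no child, stays above $\xi_t-1$, and ends above $\xi_t+C_1+L$. It is then the only living particle. So $\E[\ee^{\lambda X(t+1)};\mathcal R_{t+1}]\ge\frac14c_L\ee^{\lambda vt}S(t)$.

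In all cases, $\Delta(\lambda)$ exists and $\varphi^*(\lambda)=1+\frac{\lambda^2}2-\Delta(\lambda)$. Thus, on our interval of values of $\lambda$,
$$
\lambda x-\varphi^*(\lambda)=\psi(x)+\Delta(\lambda)-\tfrac12(\lambda-x)^2 .
$$
Since $0\le\Delta\le3\rho$, this concave function is larger at the centre of the interval than at its ends. Its global maximum, which is $\varphi(x)$ by convex duality, is therefore attained inside. At the maximiser,
$$
p_t(xt)\le\P(X(t)\ge xt)\le\ee^{-\lambda xt+\lambda vt}S(t)=\ee^{-t\varphi(x)+o(t)} .
$$
So the rate function exists and equals $\varphi(x)$.\qed

\section{Level sets of branching Brownian motion}\label{s:level}

The first lemma is a form of the law of large numbers for level sets (see \cite{Bi,GKS}). We include a proof because we need uniform moment bounds.

\begin{lemma}\label{l:level}
Let $\theta$ range over a compact subset of $(0,\sqrt2)$, and let $p\ge1$ satisfy $p\theta^2<2$ on this set. Put $\Lambda:=\sqrt{1+t}\;\ee^{\theta y-\theta v(\theta)t}\,\hm_t[y,\infty)$.

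{\rm(i)} $\|\Lambda\|_p$ is bounded uniformly in $t$, $y$ and $\theta$.

{\rm(ii)} If $t\to\infty$, $\theta\to\theta_0$ and $(y-\theta t)/\sqrt t\to\zeta$, then $\Lambda\to\frac{\ee^{-\zeta^2/2}}{\theta_0\sqrt{2\pi}}W_{\theta_0}$ in $L^1$.
\end{lemma}

\noindent{\it Proof.} We may assume $p>1$. Let $a_u:=\ee^{\theta X_u(s)-\theta v(\theta)s}$, so that $\sum a_u=W_\theta(s)$ and $\E\sum a_u^p\le\ee^{-cs}$. Suppose that, given $\F_s$, the variables $\eta_u$ are independent and centred, with bounded $p$-th moments. Then
\begin{equation}\label{MZ}
\Big\|\sum a_u\eta_u\Big\|_p\le C\ee^{-cs}\,\|W_\theta(s)\|_p .
\end{equation}
Indeed, the Marcinkiewicz--Zygmund inequality bounds the $p$-th moment by $C\,\E\sum a_u^p$ if $p\le2$. If $p>2$, it bounds it by $C\,\E(\sum a_u^2)^{p/2}$, and two applications of H\"older's inequality give
$$
\E\Big(\sum a_u^2\Big)^{p/2}\le\big(\E\,W_\theta(s)^p\big)^{\frac{p-2}{2p-2}}\Big(\E\sum a_u^p\Big)^{\frac p{2p-2}} .
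$$
As $\|W_\theta(s)\|_p\ge1$, \eqref{MZ} follows. Applied to $W_\theta(s+1)-W_\theta(s)$, it shows that $W_\theta(s)$ is bounded in $L^p$ and converges exponentially fast, uniformly in $\theta$. In particular, $\theta\mapsto W_\theta$ is continuous in $L^1$.

For $t\le2$, (i) follows from $\Lambda\le\sqrt3\,W_\theta(t)$. For $t>2$, take $s:=t^{1/4}$ and write $\Lambda=\sqrt{1+t}\sum a_u\eta'_u$, where $\eta'_u$ depends on the subtree of $u$. Each $\eta'_u$ is bounded by a copy of $W_\theta(t-s)$. By \eqref{MZ}, $\|\Lambda-\E[\Lambda|\F_s]\|_p\le C\sqrt t\,\ee^{-cs}$. With $B$ a standard Brownian motion and $d_u:=y-X_u(s)-\theta(t-s)$,
$$
\E[\eta'_u|\F_s]=\E\big[\ee^{-\theta(B_{t-s}-d)};\,B_{t-s}\ge d\big]\Big|_{d=d_u}\le\frac1{\theta\sqrt{2\pi(t-s)}} .
$$
This proves (i). In the setting of (ii), the conditional expectation is equivalent to $\ee^{-\zeta^2/2}/(\theta_0\sqrt{2\pi t})$, uniformly for $|X_u(s)|\le s^{3/2}$. The other particles have expected total weight $o(1)$. This proves (ii).\qed

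\bigskip

Fix $m\ge2$ with $x^2/2<m<x^2/2+1$, taking $m=2$ if $x<2$. For a configuration $\nu$, define
$$
\Phi(\nu):=\int_{\mathbb R}\lambda\ee^{\lambda y}\,g\Big(\frac{\nu[y,\infty)}N\Big)\dd y,\qquad g(a):=\frac{a^m}{(1+a)^{m-1}} .
$$
The function $g$ is increasing and comparable to $\min\{a,a^m\}$. Since $w<\lambda<mw$, the constant $I:=\int\lambda\ee^{\lambda a}g(\ee^{-wa})\dd a$ is finite. From $g''(a)=m(m-1)a^{m-2}(1+a)^{-m-1}$ we see that $g$ is convex and that
\begin{equation}\label{g}
0\le g(a+b)-g(a)-g(b)\le C\min\{1,\;a^{m-1}b+ab^{m-1}\}.
\end{equation}

Let $\hm$ and $\hm'$ be independent BBMs started at $0$, and put
$$
D(s):=\Phi(\hm_s+\hm'_s)-\Phi(\hm_s)-\Phi(\hm'_s)\ge0 .
$$
We use the notation
\begin{equation}\label{sz}
s=t_*+z\sqrt{t_*},\qquad\bar y:=vs-\frac1w\log(N\sqrt{t_*}),\qquad
\chi(z):=\frac1{w\sqrt{2\pi}}\exp\Big(-\frac{\beta^2z^2}{2\kappa^2w^2}\Big).
\end{equation}
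For fixed $z$ we have $(\bar y-ws)/\sqrt s\to\beta z/(\kappa w)$. So Lemma~\ref{l:level} gives, for fixed $h$ and $a$,
\begin{equation}\label{lln}
N^{-1}\hm_{s+h}[\bar y+vh+a,\infty)\to\chi(z)\,\ee^{-wa}\,W\qquad\hbox{in }L^1,
\end{equation}
where $W:=W_{2/x}$.

\begin{proposition}\label{p:D}
Let $\overline D(z):=(N\sqrt{t_*})^\kappa\,\ee^{-\lambda vs}D(s)$. Then $\E\,\overline D(z)\le C\ee^{-c|z|}$ for all $s\ge0$. For fixed $z$, as $N\to\infty$,
$$
\overline D(z)\to I\chi(z)^\kappa\big[(W+W')^\kappa-W^\kappa-(W')^\kappa\big]\qquad\hbox{in }L^1 .
$$
In particular, $0<\cE<\infty$.
\end{proposition}

\noindent{\it Proof.} Write $D(s)=\int\lambda\ee^{\lambda y}\delta(y)\dd y$, where $\delta(y)$ has the form of the middle term in \eqref{g}. For $\theta$ near $w$ we have $(m-1)\theta^2<2$ and $m\theta>\lambda$. By independence and Lemma~\ref{l:level}(i),
\begin{equation}\label{delta}
\E\,\delta(y)\le C\min\Big\{1,\;\Big(\frac{\ee^{\theta v(\theta)s-\theta y}}{N\sqrt{1+s}}\Big)^{\!m}\Big\}.
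\end{equation}
Hence $\E D(s)\le C\ee^{\lambda v(\theta)s}(N\sqrt{1+s})^{-\lambda/\theta}$. With $\sigma:=\frac1\theta-\frac1w$, we have $v(\theta)-v=\sigma(1-\frac{\theta w}2)$, so
$$
\E\,\overline D(z)\le C\Big(\frac{t_*}{1+s}\Big)^{\kappa/2}\exp\Big\{\lambda\sigma\Big[\big(1-\tfrac{\theta w}2\big)s-\log(N\sqrt{1+s})\Big]\Big\}.
$$
Choose $\sigma=-\mathrm{sgn}(z)/\sqrt{t_*}$. Since $(1-\frac{w^2}2)t_*=\log N$, the exponent is at most $C-c|z|$. The prefactor is at most $C(1+|z|)^\kappa$. This proves the first claim.

Now fix $z$, so that $\overline D(z)=\int\lambda\ee^{\lambda a}\delta(\bar y+a)\dd a$. For each $a$, the bounded variable $\delta(\bar y+a)$ converges in probability by \eqref{lln}. Taking $\theta=w$ in \eqref{delta} gives $\E\,\delta(\bar y+a)\le C\min\{1,\ee^{-mwa}\}$. We conclude by dominated convergence and the identity $\int\lambda\ee^{\lambda a}g(b\,\ee^{-wa})\dd a=Ib^\kappa$. Finally, $\cE>0$ because $\kappa>1$.\qed

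\section{Proof of Theorem \ref{t:N}}\label{s:N}

We first prove three lemmas on the $N$-BBM. The rest of the section uses the removal rule only through these lemmas and \eqref{mono}, and will apply to the coalescing BBM as well.

\subsection{Three lemmas}

A \emph{family} is a set of particles at a given time, together with all their descendants. A removal is \emph{internal} to the family if all living particles belong to it. When a member is removed and the removal is not internal, some non-member lies at or to the right of it.

\begin{lemma}\label{l:rem}
Consider a family whose point measure at time $t$ is $\nu$. Given $\F_t$, the expected number of internal removals during $(t,t+1]$ at positions in $[y,y+1]$ is at most
$$
CN\int_0^\infty\ee^{-(\lambda+1)b}\,g\Big(\frac{\nu[y-b,\infty)}N\Big)\dd b .
$$
\end{lemma}

\noindent{\it Proof.} Let $y_i$ be the atoms of $\nu$, and put
$$
\tilde a:=\frac1N\sum_i\ee^{-(\lambda+1)(y-y_i)^+}=\int_0^\infty(\lambda+1)\ee^{-(\lambda+1)b}\,\frac{\nu[y-b,\infty)}N\dd b .
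$$
For $r\le1$, let $n_i(r)$ be the number of descendants of $y_i$ above $y$ at time $t+r$, ghosts included. Gaussian tails and the moments of the Yule process give $\E\,n_i(r)^m\le C\ee^{-(\lambda+1)(y-y_i)^+}$.

A particle removed above $y$ has, in conditional mean, at least $\frac12$ descendants above $y$ at time $t+1$. No removed particle descends from another. So the expectation we want is at most $CN\tilde a$.

Also, removals occur at rate at most $N$, and an internal one above $y$ at time $t+r$ requires $\sum_in_i(r)\ge N$. By Markov's and Rosenthal's inequalities, the expectation is at most
\begin{equation}\label{quad}
CN(\tilde a^m+N^{1-m}\tilde a).
\end{equation}
The smaller of these two bounds is at most $CN[g(\tilde a)+N^{1-m}\tilde a]$. To finish, apply Jensen's inequality to $g$, and note that $N^{1-m}a\le Cg(a)$ for $a\in\{0\}\cup[1/N,\infty)$.\qed

\begin{lemma}\label{l:tag}
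Let a tagged particle follow a given path $\omega$, and let the other particles form independent BBMs started from space-time points $(r_j,y_j)$. The probability that the tagged particle is removed during $[r,r+1]$ is at most
$$
\frac CN\sum_{j:\,r_j\le r+1}\frac{\exp\{wv(r-r_j)+w(y_j-\min_{[r,r+1]}\omega)\}}{\sqrt{1+(r-r_j)^+}} .
$$
\end{lemma}

\noindent{\it Proof.} A removal requires that, at some time in $[r,r+1]$, at least $N$ other particles lie at or above $\min\omega$. Given the past at the first such time, the expected number above this level at time $r+1$ is at least $N/2$. The unconditional expectation is bounded by Lemma~\ref{l:level}(i).\qed

\bigskip

Define $a_0$ by $\ee^{wa_0}=1-w/\lambda=\beta/\kappa$, and let
$$
f_*(y):=w\ee^{-wy}\big(1-\ee^{-(\lambda-w)(y-a_0)}\big){\bf 1}_{\{y>a_0\}} .
$$
This is a probability density. A direct computation gives, in the sense of distributions,
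\begin{equation}\label{varpi}
\varpi:=\tfrac12f_*''+vf_*'+f_*=\delta_{a_0},\qquad
\mathsf c:=\int\ee^{\lambda y}\,\varpi(\mathrm dy)=\Big(\frac\beta\kappa\Big)^{\!\kappa}.
\end{equation}
So $f_*$ is the travelling wave of speed $v$ for the hydrodynamic limit of the $N$-BBM, which is studied in \cite{DFPS,BPT}. We need the following simple case of convergence to it.

\begin{lemma}\label{l:wave}
Suppose that the initial configurations $\nu$ satisfy $\nu[a,\infty)/N\to\ee^{-wa}$ for every $a$, and $\nu[a,\infty)\le CN\ee^{(w+1)|a|}$. Then for all $a$ and $\eta>0$,
$$
\lim_{r\to\infty}\limsup_{N\to\infty}\P\Big(\Big|\frac{\mu^\nu_r[vr+a,\infty)}N-\int_a^\infty f_*\Big|>\eta\Big)=0 .
$$
\end{lemma}

\noindent{\it Proof.} Work in the frame moving at speed $v$. For $b\ge a'$, keep the particles of $\nu$ above $b$, and let them evolve as a BBM absorbed at $a'$. By the law of large numbers, the configuration at time $r$, divided by $N$, converges to the density
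$$
f_r(y)=w\ee^{-wy}\,\P_y\big(\widetilde B>a'\hbox{ on }[0,r],\;\widetilde B_r>b\big),
$$
where $\widetilde B$ is a Brownian motion with drift $v-w=\frac{\lambda-w}2$. The total mass converges uniformly on bounded time intervals, because the numbers of births and of absorptions are monotone in time and have continuous limits. As $r\to\infty$,
$$
f_r(y)\to f_\infty(y):=w\ee^{-wy}\big(1-\ee^{-(\lambda-w)(y-a')}\big){\bf 1}_{\{y>a'\}},
$$
and $f_\infty$ has mass $\ee^{-w(a'-a_0)}$.

Take first $b=a'<a_0$. Then $f_r\ge f_\infty$, so the mass stays above a constant larger than $1$. With probability tending to $1$, every absorbed particle has $N$ others to its right, and Lemma~\ref{l:coupling}(ii) bounds $\mu^\nu_r$ from above by the absorbed process.

Take next $a'>a_0$. The Markov property at time $r$ gives $f_r\le f_\infty/(1-\ee^{-(\lambda-w)(b-a')})$. For large $b$, the mass stays below a constant smaller than $1$, and Lemma~\ref{l:coupling}(i) bounds $\mu^\nu_r$ from below. [In both cases, the rule is modified after the first time its condition would fail.] Now let $a'\to a_0$.\qed

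\subsection{Upper bound}\label{s:up}

Fix $t\ge0$ and put $t':=(t-T)^+$. Each particle $u$ living at time $t'$ founds a family. Let $\nu^u$ be its point measure at time $t$, ghosts included. Let $J_u$ be the conditional expectation, given $\F_t$, of the sum of $\ee^{\lambda y-\lambda v(r-t)}$ over the internal removals of this family during $(t,t+1]$. By Lemma~\ref{l:rem},
$$
H_u:=\frac{J_u}{N\Phi(\nu^u)}\le C .
$$

The remaining removals contribute to \eqref{K} at most the $\Q$-probability that $\A_{t'}$ holds and that an \emph{old} particle lies at or above the spine at some time in $[t,t+1]$. Here old means that its line left the spine before $t'$. Given $\F_t$, the latter event has probability at most $C\min\{1,R_\lambda(t',t)\}$. By \eqref{old},
\begin{equation}\label{split}
K(t)=\ee^{-\lambda vt}\,\E\sum_uN\Phi(\nu^u)H_u+O\Big(\int_T^\infty\ee^{-cs}S(t-s)\dd s\Big).
\end{equation}

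We now telescope $\Phi(\nu^u)$. For a branching point $b$ of the family in $(t',t)$, let $\nu_b'$ and $\nu_b''$ be the descendants at time $t$ of its two children. Then
$$
\Phi(\nu^u)=\sum_b\big[\Phi(\nu_b'+\nu_b'')-\Phi(\nu_b')-\Phi(\nu_b'')\big]+g(1/N)\,\nu^u(e_\lambda),
$$
the last term being the contribution of the leaves.

Let $\Q_s$ be the law under which the system follows $\Q$ until time $t-s$, when the spine splits into two ordinary particles. Their descendants, seen from the splitting point, define a copy of $D(s)$ independent of the past. Write $H$ for the ratio $H_u$ of the spine's family. Translating a configuration by $y$ multiplies $\Phi$ by $\ee^{\lambda y}$. So the many-to-one formula shows that the first term in \eqref{split} equals
\begin{equation}\label{main}
S(t')\Big\{N\int_0^{t-t'}\ee^{-\lambda vs}\,\E_{\Q_s}[D(s)H\,|\,\A_{t'}]\dd s+O(N^{1-m})\Big\}.
\end{equation}
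Since $H\le C$ and $m>\kappa$, Proposition~\ref{p:D} bounds the braces by $C(N\sqrt{t_*})^{-\beta}$. Hence \eqref{H} holds with $\rho=C(N\sqrt{t_*})^{-\beta}$, and Proposition~\ref{p:red} applies.

\subsection{Exact asymptotics}\label{s:exact}

\begin{proposition}\label{p:H}
Fix $z$, and let $s=t_*+z\sqrt{t_*}$. Under $\Q_s(\,\cdot\,|\A_{t'})$, $H\to\mathsf c/I$ in probability, uniformly in $t\ge T$.
\end{proposition}

We first deduce the theorem. By Proposition~\ref{p:D}, $\overline D(z)$ is uniformly integrable for each $z$, and dominated convergence applies in $z$. By Proposition~\ref{p:red}(i), $S(t')\sim S(t)$, and the error term in \eqref{split} is negligible. So \eqref{main} gives, uniformly in $t\ge T$,
$$
\frac{K(t)}{S(t)}\sim\mathsf c\,\cE\,(N\sqrt{t_*})^{-\beta}\int_{\mathbb R}\chi(z)^\kappa\dd z .
$$
Computing the Gaussian integral,
\begin{equation}\label{Delta}
\Delta(\lambda)\sim\mathsf c\,\cE\,\frac{\sqrt\kappa}\beta\,\big(wN\sqrt{2\pi t_*}\big)^{-\beta}.
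\end{equation}
The right-hand side is equivalent to its value at $\lambda=x$. We have $w\sqrt{2\pi t_*}=2\sqrt{\pi\log N/\beta}$, and $\mathsf c$ is given by \eqref{varpi}. Theorem~\ref{t:N} thus follows from Proposition~\ref{p:red}(ii).

\bigskip

\noindent{\it Proof of Proposition \ref{p:H}.} Let $t=t_N\ge T$ be arbitrary. Move the origin of space and time to the splitting point, so that the former time $t$ becomes $s$. Probabilities refer to $\Q_s(\,\cdot\,|\A_{t'})$.

\medskip

\noindent{\it Step 1: the configuration at time $0$.} By Proposition~\ref{p:red}(i), the spine is living just before time $0$ with probability tending to $1$. For a constant $M$, call a particle \emph{recent} if it descends from the spine particle at time $-M$. We have the following three facts.

(a) With probability tending to $1$, the old particles contribute at most $\ee^{-cT}$ to $\hm_0(e_w)$.

(b) For every $\eta>0$ there is an $M$ such that, with probability at least $1-\eta$ for large $N$, the non-recent particles contribute at most $\eta$ to $\hm_0(e_w)$.

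(c) For fixed $M$, the number and the positions of the recent particles at time $0$ are tight. With probability tending to $1$, they are all living.

Facts (a) and (b) follow from \eqref{old2}, since $T-s\sim T$. For (c), note that $\hm_{-M}(e_w)$ is tight by \eqref{old2}. Lemma~\ref{l:tag}, applied along each recent line of descent, then shows that a removal has probability $o(1)$.

\medskip

\noindent{\it Step 2: all particles near time $s$.} Let $\widehat W:=\sum_i\ee^{wy_i}W^{(i)}$, where the $y_i$ are the atoms of $\hm_0$ and the $W^{(i)}$ are the limits of the martingales $W_{2/x}$ of their subtrees. This variable is tight in $(0,\infty)$. Apply \eqref{lln} to the recent particles, and Lemma~\ref{l:level}(i) with (b) to the others. For fixed $h$ and $a$, we get
$$
N^{-1}\hm_{s+h}[\bar y+vh+a,\infty)-\chi(z)\,\ee^{-wa}\,\widehat W\to0\qquad\hbox{in probability.}
$$
Let $q_r$ be the position of the $N$-th rightmost particle of $\hm_r$, and $q:=q_s$. It follows that $q-\bar y$ is tight and that, in probability,
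\begin{equation}\label{free}
q_{s+h}-q\to vh,\qquad N^{-1}\hm_{s+h}[q+vh+a,\infty)\to\ee^{-wa}.
\end{equation}
Lemma~\ref{l:level}(i) and a union bound over integer $a$ show that, for each $\eta>0$,
\begin{equation}\label{tails}
\sup_a\;\ee^{wa-\eta|a|}\,N^{-1}\hm_{s+h}[q+a,\infty)\quad\hbox{is tight.}
\end{equation}
By (a) and a first moment bound, for each fixed $A$, with probability tending to $1$ no old particle visits $[q-A,\infty)$ during $[s,s+1]$.

Let $\nu$ be the spine's family at time $s$. Since $w<\lambda<mw$, \eqref{free} and \eqref{tails} give, by dominated convergence,
\begin{equation}\label{Phi}
\ee^{-\lambda q}\,\Phi(\nu)\to I\qquad\hbox{in probability.}
\end{equation}

\noindent{\it Step 3: early removals are negligible.} Fix $a$ and $h\in[0,1]$. Let $G(s_0)$ be the number of particles above $\bar y+a$ at time $s+h$ whose ancestor at time $s-s_0$ is a ghost. We claim that $G(s_0)/N\to0$ in probability, when $N\to\infty$ and then $s_0\to\infty$.

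By (b) and Lemma~\ref{l:level}(i), it suffices to consider the descendants of one recent particle, which is living by (c). The expected number of its descendants above $\bar y+a$ is at most a tight multiple of $N$. By the many-to-one formula, the proportion counted in $G(s_0)$ is the probability that a tagged particle is removed before time $s-s_0$. This particle gives birth at rate $2$ and follows a Brownian path $\omega$ conditioned to end above $\bar y+a$.

The overshoot of $\omega$ is tight, and given its endpoint $\omega$ is a bridge of slope $w+o(1)$. Put $\bar w:=(v+w)/2$. For a large constant $M'$, with probability arbitrarily close to $1$,
$$
\bar y-M'-\bar w(s-r)\le\omega(r)\le M'+\bar wr,\qquad0\le r\le s .
$$
Apply Lemma~\ref{l:tag}, with sources given by the other atoms of $\hm_0$ and by the births along $\omega$. By the upper bound on $\omega$, a birth at time $r_j$ has $\ee^{wy_j-wvr_j}\le\ee^{wM'-cr_j}$. Average over the birth times, and use the lower bound on $\omega$ together with $\ee^{wvs-w\bar y}=N\sqrt{t_*}$. The probability of a removal in $[r,r+1]$ is then at most
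$$
C(M')\,\big(1+\hm_0(e_w)\big)\sqrt{\frac{t_*}{1+r}}\;\ee^{-w(v-\bar w)(s-r)} .
$$
Since $t_*/(1+r)\le C(1+s-r)$, the sum over integers $0\le r\le s-s_0$ is small when $s_0$ is large. This proves the claim.

\medskip

\noindent{\it Step 4: the living particles.} Condition on $\F_{s-s_0}$. By \eqref{mono} and Step 3, restarting the system from $\hm_{s-s_0}$ instead of $\mu_{s-s_0}$ changes the number of living particles above $q_{s-s_0}+v(s_0+h)+a$ at time $s+h$ by an arbitrarily small multiple of $N$, provided $s_0$ is large. By \eqref{free} and \eqref{tails}, the configuration $\hm_{s-s_0}$ seen from $q_{s-s_0}$ satisfies the assumptions of Lemma~\ref{l:wave} in probability. Letting $N\to\infty$ and then $s_0\to\infty$, we obtain, for all $a$ and $h\in[0,1]$,
\begin{equation}\label{living}
N^{-1}\mu_{s+h}[q+vh+a,\infty)\to\int_a^\infty f_*\qquad\hbox{in probability.}
\end{equation}

\noindent{\it Step 5: the removals.} Let $\phi$ be smooth and compactly supported, and let $\widetilde\mu_h$ be $\mu_{s+h}$ seen from $q+vh$. By It\^o's formula, the sum of $\phi(y-q-vh)$ over the removals $(s+h,y)$ with $h\in(0,1]$ has the same conditional mean, given $\F_s$, as
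$$
\widetilde\mu_0(\phi)-\widetilde\mu_1(\phi)+\int_0^1\widetilde\mu_h\big(\tfrac12\phi''-v\phi'+\phi\big)\dd h .
$$
After division by $N$, the numbers of particles and of removals involved have tight conditional second moments, by \eqref{tails} and comparison with BBM. So by \eqref{living}, this conditional mean divided by $N$ converges in probability to $\int\phi\dd\varpi$. The same holds if we count only the removals internal to the spine's family, because with probability tending to $1$ no old particle comes near.

Take for $\phi$ the function $e_\lambda$ times a cut-off equal to $1$ on $[-A,A]$. By Lemma~\ref{l:rem} and \eqref{tails}, the internal removals at distance more than $A$ from $q+vh$ contribute to $J_u$ an arbitrarily small multiple of $N\ee^{\lambda q}$ when $A$ is large. Therefore, for the spine's family, $J_u/(N\ee^{\lambda q})\to\mathsf c$ in probability. Together with \eqref{Phi}, this proves the proposition.\qed

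\section{Application to the noisy F-KPP equation}\label{s:C}

We now prove Theorem~\ref{t:C}. Recall that $N=2/\eps$, so a living particle is removed at rate $1/N$ per unit of local time with other living particles. Let $P_r(\cdot)$ be the centred Gaussian density of variance $r$.

Lemma~\ref{l:tag} holds in this model for every $x>\sqrt2$, each term of the sum bounding the probability of a removal by the corresponding BBM. Indeed, the expected local time between $\omega$ and the $j$-th BBM is $\int\ee^{r'-r_j}P_{r'-r_j}(\omega(r')-y_j)\dd r'$, and
$$
\ee^rP_r(y)\le(2\pi r)^{-1/2}\ee^{wvr-wy}.
$$

\subsection{The case $x<2$}

Here $m=2$. A removal is now called internal if both merging particles belong to the family. As before, any other removal of a member requires a non-member at or to the right of it.

We check Lemma~\ref{l:rem}. The bound $CN\tilde a$ is unchanged. For \eqref{quad}, consider the expected local time accumulated in $[y,y+1]$, during one unit of time, by pairs of BBM particles. For pairs descending from distinct atoms $y_i$ and $y_j$, it is
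$$
\int_0^1\!\int_y^{y+1}\ee^{2r}P_r(y'-y_i)P_r(y'-y_j)\dd y'\dd r\le C\ee^{-(\lambda+1)[(y-y_i)^++(y-y_j)^+]} .
$$
For pairs descending from the same atom $y_i$, it is at most $C\ee^{-(\lambda+1)(y-y_i)^+}$. Summing and multiplying by $2/N$ gives \eqref{quad}.

It remains to find the analogue of Lemma~\ref{l:wave}. The next lemma is a standard kind of mean-field limit. Its proof uses It\^o's formula for pairs, in the spirit of Sznitman~\cite{Sz}.

\begin{lemma}\label{l:hydro}
If $\mu_0/N$ converges weakly to a bounded integrable density $f_0$, then $\mu_r/N$ converges weakly in probability to $f_r$, where $\partial_rf=\frac12f''+f-f^2$.
\end{lemma}

\noindent{\it Proof.} Let $\phi$ be smooth and compactly supported, and $\nu_r:=\mu_r/N$. Up to a martingale of variance $O(1/N)$,
$$
\nu_r(\phi)-\nu_0(\phi)=\int_0^r\nu_{r'}(\tfrac12\phi''+\phi)\dd r'-\Sigma_r,\qquad
\Sigma_r:=\frac1{N^2}\sum_{i\ne j}\int_0^r\phi(X_i)\dd\ell^{i,j},
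$$
where the sum is over ordered pairs of living particles. Domination by BBM shows that $(\nu_r)$ is tight, and that every limit has a density $f_r\le\ee^rP_r*f_0$.

Let $k_\eta$ be an even mollifier supported in $[-\eta,\eta]$, and $G_\eta:=\frac12(|\cdot|-|\cdot|*k_\eta)$. Then $G_\eta$ is supported in $[-\eta,\eta]$, and satisfies $G_\eta''=\delta_0-k_\eta$, $|G_\eta|\le\eta$ and $|G'_\eta|\le1$. Apply the It\^o--Tanaka formula to
$$
N^{-2}\sum_{i\ne j}\phi(X_i)G_\eta(X_i-X_j).
$$
Its values, its jumps at births and removals, and the term with $\phi''G_\eta$ contribute $O(\eta)$ in $L^1$. So does the term with $\phi'G'_\eta$, because two independent Brownian motions are within distance $\eta$ at time $r'$ with probability at most $C\eta/\sqrt{r'}$. The martingale part, and the pairs with a common initial ancestor in the last estimate, contribute $o(1)$. What remains is the term with $G''_\eta$, so
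$$
\limsup_{N\to\infty}\E\Big|\Sigma_r-\int_0^r\!\!\iint\phi(y)k_\eta(y-y')\,\nu_{r'}(\mathrm dy)\nu_{r'}(\mathrm dy')\dd r'\Big|\le C\eta .
$$
Letting $\eta\to0$, every limit is a locally bounded weak solution of the equation. Such a solution is unique.\qed

\bigskip

Now put $f_*(y):=1-\E\exp(-wW_w\ee^{-wy})$. We use McKean's theorem~\cite{McK}: this is a travelling wave of speed $v$, and if $0\le f_0\le1$ and $f_0(y)\sim w\ee^{-wy}$ as $y\to\infty$, then $f_r(vr+\cdot)\to f_*$.

Lemma~\ref{l:wave} holds with this $f_*$. To see it, discard the initial particles below $-b$. For fixed $r$, \eqref{mono} and a first moment bound show that the effect is negligible as $b\to\infty$. By Lemma~\ref{l:hydro}, we are left with the solution $f$ started from $w\ee^{-wy}{\bf 1}_{\{y>-b\}}$. It satisfies
$$
\underline f_r(y)\le f_r(y)\le\min\{(1-\ee^{-r})^{-1},\;w\ee^{-w(y-vr)}\},
$$
where $\underline f$ is the solution started from $\min\{1,w\ee^{-wy}\}{\bf 1}_{\{y>0\}}$. For $\eta>0$, take $r_1$ with $(1-\ee^{-r_1})^{-1}\le1+\eta$. Then $f/(1+\eta)$ is a subsolution, and at time $r_1$ it lies below $\min\{1,w\ee^{-w(y-vr_1)}\}$. McKean's theorem, applied on both sides, gives $f_r(vr+\cdot)\to f_*$ uniformly in $b>0$. The exponential upper bound allows us to integrate over $[a,\infty)$.

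In this model $\varpi=\frac12f_*''+vf_*'+f_*=f_*^2$. With the substitution $b=w\ee^{-wy}$,
$$
\mathsf c=\int\ee^{\lambda y}f_*(y)^2\dd y=w^\beta\,\E\int_0^\infty(1-\ee^{-bW})(1-\ee^{-bW'})\frac{\mathrm db}{b^{\kappa+1}}=w^\beta\,\Gamma(-\kappa)\,\cE .
$$
The last step uses $\int_0^\infty(\ee^{-bW}-1+bW)b^{-\kappa-1}\dd b=\Gamma(-\kappa)W^\kappa$, valid for $1<\kappa<2$.

Sections~\ref{s:up} and \ref{s:exact} now apply without change, and \eqref{Delta} becomes
$$
\Delta(\lambda)\sim\frac{\sqrt\kappa}\beta\,\Gamma(-\kappa)\,\cE^2\,\big(N\sqrt{2\pi t_*}\big)^{-\beta}.
$$
This is the first case of Theorem~\ref{t:C}.

\subsection{The case $x\ge2$: upper bound}

Classify a removal of the spine by its time $r$ and its \emph{age} $s$, meaning that the line of the other particle left the spine at time $r-s$. Put
$$
j(s):=2\ee^sP_{2s}(\lambda s)=\frac{\ee^{-(\lambda^2/4-1)s}}{\sqrt{\pi s}} .
$$
The many-to-one formula, applied to the other particle, gives
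\begin{equation}\label{pair}
K(t)=\frac1N\int_t^{t+1}\!\!\int_0^rj(s)\,S(r-s)\,\Pi(r,s)\dd s\dd r .
\end{equation}
Here $\Pi(r,s)$ is the probability that two tagged particles are both living at time $r$, in the following system. Until time $r-s$ it has law $\Q(\,\cdot\,|\A_{r-s})$. The spine then splits into the two tagged particles. They follow Brownian motions with drift $\lambda/2$ conditioned to meet at time $r$, and each gives birth at rate $2$.

If $x>2$, we bound $\Pi$ by $1$. Then \eqref{H} holds with
$$
\rho=\frac1N\int_0^\infty j(s)\dd s=\frac\eps{\sqrt{\lambda^2-4}} .
$$

If $x=2$, then $t_*\sim2\log N$. Let $\eta>0$ and $s_1:=(1+\eta)t_*$. By \eqref{pair}, the ages below $s_1$ contribute at most
$$
(1+o(1))\,\frac2N\sqrt{\frac{s_1}\pi}\;S(t-T).
$$
For larger ages, apply Lemma~\ref{l:tag} to each birth, given the path of the spine. Then use $\min\{1,a\}\le a^\gamma$, with $\frac1{1+\eta}<\gamma<1$. As in \eqref{old}, these ages contribute at most
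$$
CN^{-\gamma}\int_{s_1-1}^\infty\exp\Big\{\Big[\gamma w(v-\lambda)+\frac{\gamma^2w^2}2\Big]s\Big\}S(t-s)\dd s .
$$
The bracket tends to $-\gamma(1-\gamma)/2$, and $\gamma+(1+\eta)\gamma(1-\gamma)>1$. So the part $s\le T$ of this expression is $o(1/N)\,S(t-T)$. Hence \eqref{H} holds with $\rho\sim\eps\sqrt{(1+\eta)t_*/\pi}$.

In both cases, Proposition~\ref{p:red} gives $\Delta(\lambda)\le(1+o(1))\rho$. Letting $\eta\to0$ yields the upper bounds in Theorem~\ref{t:C}.

\subsection{The case $x\ge2$: lower bound}

Let $s_2:=1/\eta$ if $x>2$, and $s_2:=(1-\eta)t_*$ if $x=2$. We claim that $\Pi(r,s)\to1$, uniformly in $s\le s_2$ and $r\ge T$.

Place the origin at the splitting point. By \eqref{old2}, the $e_w$-mass of the other particles at that time is tight. With probability tending to $1$, both tagged paths stay within $(\log N)^{2/3}$ of the line of slope $\lambda/2$, and there are at most $T$ births along them. Note that $w(v-\lambda/2)=1/\kappa$. By Lemma~\ref{l:tag}, the probability that an untagged particle removes a tagged one is then at most
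$$
N^{-1+o(1)}\,\ee^{s_2/\kappa},
$$
which tends to $0$ in both cases. The local time between the two tagged particles has mean $O(\sqrt s)$, so they merge before time $r$ with probability $O(\sqrt{s_2}/N)$. This proves the claim.

Since $S(r-s)\ge S(t+1)\sim S(t)$, \eqref{pair} gives
$$
\Delta(\lambda)\ge\frac{1-o(1)}N\int_0^{s_2}j(s)\dd s .
$$
Let $\eta\to0$ and apply Proposition~\ref{p:red}(ii). This completes the proof of Theorem~\ref{t:C}.\qed

\section{Application to the $L$-BBM}\label{s:L}

Put $\theta_0:=\sqrt2$ if $x\le3/\sqrt2$, and $\theta_0:=\alpha$ otherwise. In the second case $\alpha+1/\alpha=x$ and $\alpha>\sqrt2$. As in \cite{DS}, the cheapest way to lose the spine is for it to slow down to speed $x-\alpha$ while a relative moves at speed $\theta_0$. In both cases one checks that $\theta_0>x-\alpha$ and
\begin{equation}\label{cost}
\frac{\alpha^2}2+\frac{\theta_0^2}2-1=\alpha\,(\theta_0-x+\alpha).
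\end{equation}

\subsection{Upper bound}

Let $\theta>0$ and $\gamma\in(0,1]$. Given the path of the spine, a BBM born from it at time $t-s$ gets $L$ ahead of it during $[t,t+1]$ with probability at most
$$
\Big(C\exp\Big\{\theta v(\theta)s-\theta\big(L+\min_{[t,t+1]}\xi-\xi_{t-s}\big)\Big\}\Big)^{\gamma}.
$$
If $v(\theta)+\gamma\theta/2<x$, the compensation formula gives
$$
K(t)\le C\ee^{-\gamma\theta L}\int_{-1}^\infty\ee^{-cs}S(t-s)\dd s .
$$
So \eqref{H} holds with $\rho=C\ee^{-\gamma\theta L}$. The product $\gamma\theta$ can be brought arbitrarily close to $\alpha$. If $x\le3/\sqrt2$, take $\theta=\sqrt2$ and $\gamma$ just below $\alpha/\sqrt2$. Otherwise take $\gamma=1$ and $\theta$ just below $\alpha$. Proposition~\ref{p:red} now applies, and $\Delta(\lambda)\le\ee^{-(\alpha-o(1))L}$.

\subsection{Lower bound}

Start from the event in \eqref{tight}. With conditional probability at least $c>0$, all of the following happen during $[t,t+1]$:
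\begin{itemize}
\item the descendants of the other particles stay below $\xi_t+C_1$;
\item the spine has exactly one child, which does not branch;
\item the spine and the child stay within distance $2$ of $\xi_t$, and the child ends at least $1$ ahead of the spine.
\end{itemize}
For large $L$, both are living at time $t+1$.

Let $\theta>\theta_0$ and $s:=(L+1)/(\theta-x+\alpha)$. From the midpoint of the two particles, draw lines of slopes $x-\alpha$ and $\theta$. By Girsanov's formula, the spine stays below the first line for a time $s$ with probability $\ee^{-\alpha^2s/2+o(s)}$. Independently, some line of descent of the child stays above the second line for a time $s$. This has probability at least $\ee^{-(\theta^2/2-1)s+o(s)}$, by the theorem of Harris and Harris~\cite{HH}: a BBM with drift $-\theta<-\sqrt2$, started from a fixed positive point and absorbed at $0$, survives until time $s$ with probability equivalent to a constant times $s^{-3/2}\ee^{-(\theta^2/2-1)s}$.

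When both events occur, that line of descent stays ahead of the spine and ends more than $L$ ahead. If it is still living, the spine has been removed. If it was removed earlier, then the spine, which was further behind, has been removed too. Hence, for all $t$,
$$
S(t+1+s)\le\Big(1-\ee^{-(\alpha^2/2+\theta^2/2-1)s+o(s)}\Big)S(t).
$$
Iterating, letting $\theta\downarrow\theta_0$ and using \eqref{cost}, we obtain $\Delta(\lambda)\ge\ee^{-(\alpha+o(1))L}$. Theorem~\ref{t:L} follows from Proposition~\ref{p:red}(ii).\qed

\end{document}
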